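\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\OO}{\mathcal O}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\noindent{\it Proof.} }

\begin{document}
\begin{center}{\large\bf Semi-Euler Characteristics at the Prime Two}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

Fix an odd number $n=2m+1$. A \emph{self-dual family} over a Noetherian scheme $S$ consists of a smooth proper morphism $f:X\to S$ with fibers of pure dimension $n$, a vector bundle $\xi$ on $X$, and a perfect pairing $B:\xi\otimes\xi\to\omega_{X/S}$ with $B(a,b)=(-1)^mB(b,a)$. Its semi-Euler characteristic at $s\in S$ is $\psi(s)=\sum_j\dim H^{2j}(X_s,\xi_s)$. Kempf [5] proved that $\psi$ mod $2$ is locally constant when $2$ is invertible on $S$. We will see that much less is needed.

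For an ideal $I$, let $I^{[2]}$ be the ideal generated by the squares of all its elements. Throughout, $(\Lambda,\p)$ is a Noetherian local ring. In \S1 we define an ideal $Q_m(\p)$ with
\[\p^{[2]}\subset Q_m(\p)\subset\p^{[2]}+\p^3.\]
It equals $\p^{[2]}$ if $\Lambda$ is regular or $n=1$.

\head{Theorem 1.} (a) Let $S_0$ be a closed subscheme of $S$. Suppose that, near each point of $S_0$ of characteristic $2$, the scheme $S$ is smooth over a ring $\Lambda$ with $2\notin Q_m(\p)$ and $S_0$ is its closed fiber. Then $\psi$ mod $2$ is locally constant on $S_0$.

(b) If $2\in Q_m(\p)$, there is a self-dual family of dimension $n$ over $\mathbb A^1_\Lambda$ for which $\psi$ mod $2$ is not constant on the closed fiber.

Kempf's theorem is the case where $S_0=S$ has no point of characteristic $2$. By (b), the new hypothesis on $\Lambda$ is the best possible for every ring and in every dimension. Taking $\Lambda=\ZZ/4$, we find that in characteristic $2$ the parity is constant in any family over a smooth connected base which lifts modulo $4$. A lifting over $\ZZ_2[\sqrt2]$ is not enough.

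Kempf's predecessors are Mumford [8] for curves and Atiyah and Rees [1] over $\mathbb C$. Sorger [11] extended the theorem to sheaves on Cohen--Macaulay schemes, and [7] has an infinitesimal version for curves. All these invariance theorems exclude characteristic $2$, where the parity of a theta characteristic is known to vary (see [9]). Kempf symmetrizes the cup product by averaging. We keep instead the higher homotopies of Steenrod [12], and we divide by $2$ with the help of Frobenius.

\head{\S1. The results in detail.}

On the tensor square of a complex put $\tau(a\otimes b)=(-1)^{|a||b|}b\otimes a$. Let $I$ be an ideal in a Noetherian ring $R$, and let $P=(P_m\to\cdots\to P_0)$ be a complex of free $R$-modules of any rank. A \emph{symmetric chain} on $P$ is a sequence $\theta_i\in(P\otimes P)_i$, $i\ge0$, such that
\[d\theta_{i+1}=\theta_i-(-1)^i\tau\theta_i.\]
We define $Q_m(I)$ to be the set of all elements $(y\otimes y)(\theta_0)$ of $R$, where $\theta$ is a symmetric chain on some such $P$ and $y:P_0\to I$ is linear with $yd=0$.

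A \emph{Grothendieck complex} is a complex $L^0\to\cdots\to L^n$ of finite free modules which represents $Rf_*\xi$. We call it \emph{special} if it is isomorphic to
\[L^0\to\cdots\to L^m\stackrel{\beta}{\to}(L^m)^\vee\to\cdots\to(L^0)^\vee,\]
where the right half is the transpose of the left half up to signs and $\beta$ is alternating. When $2$ is invertible this is Kempf's notion, and the next result is his Theorem 2.

\head{Theorem 2.} Under the hypothesis of Theorem 1(a), the restriction of the family to $S_0$ locally has a special Grothendieck complex.

\head{Proof that Theorem 2 $\Rightarrow$ Theorem 1(a).} The number $\psi(s)$ equals $\sum_j\rank L^{2j}-\sum_i\rank d^i(s)$. Since $d^i(s)$ and $d^{2m-i}(s)$ have the same rank,
\begin{equation}\label{par}
\psi(s)\equiv\sum_j\rank L^{2j}+\rank d^m(s)\pmod 2 .
\end{equation}
An alternating matrix over a field has even rank. Q.E.D.

Over an arbitrary base we can say exactly which complexes occur. They are the duality complexes defined in \S2. For bundles without a pairing, the corresponding converse is due to Eisenbud and Schreyer [2].

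\head{Theorem 3.} (a) Locally on $S$, every self-dual family has a Grothendieck complex which is a duality complex.

(b) Every duality complex $L$ over a Noetherian ring $R$ is a Grothendieck complex of a self-dual family with $X=\PP^n_R$. If $m$ is odd and $L^n=0$, we may take $B$ alternating. If $m$ is even and $L^{n-1}=L^n=0$, we may take $B$ to be the polar form of a quadratic form.

Next we compare characteristic $2$ with the other characteristics. Let $S$ be smooth over $\ZZ$, or over the Witt ring of a perfect field of characteristic $2$. Put $\delta(s)=0$ if the characteristic of $s$ is not $2$. Otherwise let $k$ be the algebraic closure of $k(s)$, and lift $\Spec k\to S$ to $W(k)$. This gives a Bockstein map $\partial:H^m(X_k,\xi_k)\to H^{m+1}(X_k,\xi_k)$. Write $\int$ for the trace and $\cup_1$ for Steenrod's product. There is a unique \emph{Wu class} $v\in H^m(X_k,\xi_k)$ with
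\[\textstyle\int y\cup_1y=\left(\int v\cup y\right)^2\quad\mbox{for all }y\in H^{m+1}(X_k,\xi_k).\]
Put $\delta(s)=\int v\cup\partial v$.

\head{Theorem 4.} The element $\delta(s)$ lies in $\mathbb F_2$ and does not depend on the lifting. The function $\psi+\delta$ mod $2$ is locally constant on all of $S$.

This is a coherent analogue of the formula of Lusztig, Milnor and Peterson [6] for manifolds, and the proof follows their idea. Feng [3] uses Steenrod squares in a related way in \'etale cohomology.

Finally, one might hope that no hypothesis is needed for the Atiyah--Rees invariant. For a bundle $\mathcal F$ of rank two on $\PP^3$ with $c_1=0$, this is $\alpha=h^0(\mathcal F(-2))+h^2(\mathcal F(-2))$ mod $2$. The hope is false.

\head{Theorem 5.} Let $k$ be algebraically closed of characteristic $2$. Among the stable bundles of rank two on $\PP^3_k$ with $c_1=0$ and $c_2=6$ there are

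(a) one with $\alpha=1$ which deforms over $k[[t]]$ to a bundle with $\alpha=0$;

(b) one with two liftings to $W(k)$ whose generic fibers have $\alpha=0$ and $\alpha=1$.

\head{\S2. Duality complexes.}

Let $K$ be a bounded cochain complex of finite free $R$-modules. A \emph{form} of degree $\nu$ and sign $\epsilon=\pm1$ on $K$ is a sequence of linear maps $\phi_i:K\otimes K\to R$, $i\ge0$, such that $\phi_i$ vanishes outside degree $\nu+i$ and
\[\phi_0d=0,\qquad\phi_{i+1}d=\phi_iN_i,\qquad\mbox{where }N_i=1-(-1)^i\epsilon\tau.\]
These are the symmetric structures of Mishchenko and Ranicki; see [10]. Let $F$ be the standard free resolution of $\ZZ$ over $\ZZ[\ZZ/2]$. Up to the signs of the $\phi_i$, a form is an equivariant chain map $F\to\Hom(K\otimes K,R[-\nu])$, where $\ZZ/2$ acts through $\epsilon\tau$. It gives a form of degree $\nu-2j$ and sign $(-1)^j\epsilon$ on the shift $K[j]$.

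We call $\phi$ \emph{perfect} if each $\phi_0:K^j\otimes K^{\nu-j}\to R$ is perfect. A \emph{duality complex} is a complex $L$ in degrees $0,\dots,n$ with a perfect form of degree $n$ and sign $(-1)^m$. Formula (\ref{par}) holds for it, because $\phi_0d=0$.

We usually \emph{center} $L$, that is, we pass to $K=L[m+1]$. Then the form has degree $-1$ and sign $-1$. For $x,x'\in K^{-1}$, evaluating $\phi_1d$ on $x\otimes dx'$ and $\phi_0d$ on $x'\otimes x$ gives
\begin{equation}\label{key}
\phi_0(x,dx')+\phi_0(x',dx)=\phi_1(dx,dx').
\end{equation}

The first lemma lets us perturb the differential.

\head{Lemma 6.} Let $\phi$ be any form on $K$, and let $h:K\to K$ have degree $1$, with $h^2=0=dh+hd$. Let $h_i$ be $1\otimes h$ for even $i$ and $h\otimes1$ for odd $i$, with the Koszul sign rule. Put $d'=d+h$ and $\phi_i'=\phi_i+\phi_{i+1}h_i$. Then
\[\phi'_{i+1}d'=\phi_i'N_i+\phi_{i+2}h_{i+1}h_i\qquad(i\ge0).\]

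\pf On $K\otimes K$ we have $d'=d+h_i+h_{i+1}$, $h_id=-dh_i$ and $h_i^2=0$. Hence
\[\phi'_{i+1}d'=\phi_iN_i+\phi_{i+1}(h_i+h_{i+1}-N_{i+1}h_{i+1})+\phi_{i+2}h_{i+1}h_i.\]
As $\tau h_{i+1}=h_i\tau$, the term in parentheses is $h_iN_i$. Q.E.D.

Now we return to $Q_m(I)$. Let $P'$ be the part in degrees $\le m$ of a resolution of $I$ by finite free modules. Every $y:P\to I$ factors through a chain map $P\to P'$, so $P'$ alone computes $Q_m(I)$. The symmetric chains on $P'$ form the kernel of a linear map. Therefore $Q_m(I)$ is an ideal, and
\begin{equation}\label{flat}
Q_m(IR')=Q_m(I)R'\quad\mbox{if $R'$ is Noetherian and flat over $R$.}
\end{equation}

Dually, $Q_m(I)$ is the set of values $\theta_0(y,y)$, where $\theta$ is a form of degree $0$ and sign $+1$ on a complex $C$ in degrees $0,\dots,m$, and $y\in IC^0$ is a cocycle. If $K$ is a centered duality complex, then $\theta_i=\phi_{i+1}$ is such a form on the subcomplex $K^{\ge0}$. So (\ref{key}) shows that
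\begin{equation}\label{inQ}
2\phi_0(x,dx)\in Q_m(I)\quad\mbox{whenever }x\in K^{-1}\mbox{ and }dx\in IK^0.
\end{equation}

\head{Lemma 7.} (a) $2I^2\subset I^{[2]}=Q_0(I)\subset Q_m(I)$.

(b) $Q_m(\p)\subset\p^{[2]}+\p^3$.

(c) If $R$ is local and $I$ is generated by a regular sequence, then $Q_m(I)=I^{[2]}$.

\pf For $m=0$ a symmetric chain is a symmetric matrix, and $2ab=(a+b)^2-a^2-b^2$. This gives (a). For (b), take $P'$ minimal. Then $\theta_0$ is symmetric modulo $\p$.

We prove (c) by induction on the length of the sequence, the case $I=0$ being clear. Write $I=J+uR$, where $u$ is the last member. Take $C,\theta,y$ as above, and write $y=z+uw$ with $z\in JC^0$. Since $u\,dw=-dz$, we have $dw\in JC^1$.

Now work over $\bar R=R/u^2$, where $J\bar R$ is still generated by a regular sequence. Let $C'$ have terms $C^j\oplus C^{j+1}$ for $0\le j\le m$, with differential $(d,-d)$. Extend $\theta$ to $C'$ by zero, and apply Lemma 6 with $h(a,a')=(ua',0)$. The error terms are multiples of $u^2$, and $\theta_0'd'=0$ for reasons of degree. So $\theta'$ is a form. The element $y'=(z,dw)\in JC'^0$ is a cocycle for $d'$, and by induction
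\[\theta_0'(y',y')=\theta_0(z,z)+u\theta_1(z,dw)\in J^{[2]}\bar R.\]
Since $u\,dz=0$ over $\bar R$, the relation $\theta_1d=\theta_0(1-\tau)$ gives $u\theta_1(z,dw)=u\theta_0(z,w)-u\theta_0(w,z)$. Thus $\theta_0(y,y)=\theta_0'(y',y')+2u\theta_0(w,z)$ in $\bar R$. It follows that $\theta_0(y,y)\in J^{[2]}+2uJ+u^2R=I^{[2]}$. Q.E.D.

\head{\S3. The first step.}

We prove Theorem 3(a). Fix $s\in S$. We may assume that $S=\Spec R$, and we shrink it as needed. Let $\check C$ denote \v Cech cochains for a finite ordered affine cover of $X$. There is a quasi-isomorphism $L\to\check C(\xi)$, where $L$ is a bounded complex of finite free modules whose differential vanishes at $s$. Then $L^i(s)=H^i(X_s,\xi_s)$, so $L$ lies in degrees $0,\dots,n$.

Steenrod's products $\cup_i$ come from an equivariant diagonal which takes each simplex to a combination of tensor products of its own faces [12]. So they apply to \v Cech cochains of sheaves. Together with $B$ they give a chain map
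\[F\otimes_{\ZZ[\ZZ/2]}(L\otimes L)\to\check C(\omega_{X/S}),\]
where $\ZZ/2$ acts on $L\otimes L$ by $(-1)^m\tau$. Compose it in the derived category with the trace $\check C(\omega_{X/S})\to R[-n]$. The source is a bounded above complex of free modules, so the composite is represented by a chain map. This is a form $\phi$ of degree $n$ and sign $(-1)^m$.

At $s$, the pairing $\phi_0$ is that of Serre duality. Hence $\phi$ is perfect near $s$. Q.E.D.

If $s$ has characteristic $2$, the construction also shows that $\phi_1(y,y)=\int y\cup_1y$ for $y\in L^{m+1}(s)$.

Theorems 1(a), 2 and 4 use the geometry only through this section. They therefore hold as well when $f$ is proper and flat with Cohen--Macaulay fibers of pure dimension $n$, the sheaf $\xi$ is coherent and $S$-flat, each $\xi_s$ is maximal Cohen--Macaulay, and $B$ identifies $\xi_s$ with $\mathcal Hom(\xi_s,\omega_{X_s})$.

\head{\S4. The second step.}

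The next lemma takes the place of division by $2$.

\head{Lemma 8.} Suppose that $2\in\p$ and $2\notin Q_m(\p)$. Let $I$ be an ideal in a smooth $\Lambda$-algebra $A$, and let $c\in A$. If $2c\in Q_m(I)$, then $c\in I^2+\p A$.

\pf We begin with two reductions. There is a flat local Noetherian extension of $\Lambda$ whose maximal ideal is generated by $\p$ and whose residue field is algebraically closed (EGA $0_{\rm III}$, 10.3.1). By (\ref{flat}) and faithful flatness we may pass to it.

By Krull's theorem it is enough to prove the assertion modulo each power of each maximal ideal $\q\supset\p A$. So we may enlarge $I$ to contain $\p A$ and a power of $\q$. Then $I^2$ and $Q_m(I)$ also contain powers of $\q$. \'Etale coordinates identify the completion of $A$ at $\q$ with that of $\Lambda[t_1,\dots,t_r]$ at $(\p,t_1,\dots,t_r)$. Using (\ref{flat}) again, we may assume that
\[A=\Lambda[t_1,\dots,t_r],\qquad I\supset(\p,t_1^l,\dots,t_r^l).\]

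Next we choose bases. In the span of the monomials with all exponents $<l$, take a $\Lambda$-basis whose reduction modulo $\p$ extends a basis of $I/(\p,t_1^l,\dots,t_r^l)$. Adjoin the remaining monomials. We get a $\Lambda$-basis $(b_j)$ of $A$ with
\[I=\bigoplus_j\mathfrak a_jb_j,\qquad\mathfrak a_j=\Lambda\mbox{ or }\p.\]
The elements $t^\alpha b_j^2$, for $\alpha\in\{0,1\}^r$, form another $\Lambda$-basis of $A$. Indeed, those coming from the first group of $b_j$ lie in the span of the monomials with all exponents $<2l$. They are a basis of that span modulo $\p$, where squaring is additive, and so they are a basis of it. The others are the remaining monomials.

Write $2c=(y\otimes y)(\theta_0)$ for a symmetric chain $\theta$ on a complex $P$ over $A$. We will express $\theta$ through symmetric chains over $\Lambda$. Consider the surjective equivariant chain map
\[\pi:\bigoplus_{\alpha\in\{0,1\}^r}P\otimes_\Lambda P\to P\otimes_AP,\qquad(u_\alpha)\mapsto\sum t^\alpha u_\alpha.\]
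We claim that each term of its kernel $Z$ has the form $U\oplus\tau U$. A homogeneous $A$-basis of $P$ splits $\pi$ into pieces indexed by pairs $(p,p')$ of basis vectors. For $p\ne p'$ the pieces $(p,p')$ and $(p',p)$ are exchanged by $\tau$. In the piece $(p,p)$, the elements $t^\gamma p\otimes t^\gamma p$ in the various summands map to the $\Lambda$-basis $t^{\alpha+2\gamma}p\otimes p$. So the kernel there is isomorphic to the quotient by these elements, and $\tau$ permutes the monomial basis of this quotient freely, up to sign. This proves the claim.

Put $N_i=1-(-1)^i\tau$. By the claim, $\ker N_{i+1}=\operatorname{im}N_i$ on $Z$. We lift the $\theta_i$ to elements $\tilde\theta_i$ with $d\tilde\theta_{i+1}=N_i\tilde\theta_i$ by descending induction, starting from $\tilde\theta_i=0$ for $i>2m$. Let $u$ be any lift of $\theta_i$. Then $e=d\tilde\theta_{i+1}-N_iu$ lies in $Z$, and
\[N_{i+1}e=dN_{i+1}\tilde\theta_{i+1}=dd\tilde\theta_{i+2}=0.\]
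So $e=N_iz$ with $z\in Z$, and we take $\tilde\theta_i=u+z$. The components $\theta^\alpha$ of $\tilde\theta$ are symmetric chains on $P$, regarded as a complex of free $\Lambda$-modules.

Write $y=\sum y_jb_j$, with $\Lambda$-linear maps $y_j:P_0\to\mathfrak a_j$. Then $y_jd=0$. Since $\theta_0^\alpha-\tau\theta_0^\alpha$ is a boundary, the element $(y_i\otimes y_j)(\theta^\alpha_0)\in\mathfrak a_i\mathfrak a_j$ is symmetric in $i$ and $j$. For $i=j$ it lies in $Q_m(\mathfrak a_j)$. Consequently
\[2c=2c'+\sum_{\alpha,j}q_{\alpha j}t^\alpha b_j^2,\qquad c'\in I^2,\quad q_{\alpha j}\in Q_m(\mathfrak a_j).\]
Expand $c-c'=\sum\lambda_{\alpha j}t^\alpha b_j^2$, so that $2\lambda_{\alpha j}=q_{\alpha j}$. If $\mathfrak a_j=\Lambda$, then $b_j^2\in I^2$. If $\mathfrak a_j=\p$, then $\lambda_{\alpha j}$ is not a unit, because $2\notin Q_m(\p)$. Hence $c\in I^2+\p A$. Q.E.D.

\head{\S5. The third step.}

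We prove Theorem 2 near a point $s\in S_0$. Let $K$ be the centered complex of \S3 over a neighborhood $\Spec R$ of $s$ in $S$. We first find a bilinear form $\chi$ on $K^0|_{S_0}$ such that
\begin{equation}\label{chi}
\phi_0(x,dx)=\chi(dx,dx)\quad\mbox{on }K^{-1}|_{S_0}.
\end{equation}

If the characteristic of $s$ is not $2$, take $\chi=\phi_1/2$ and use (\ref{key}). Otherwise we may assume that $R$ is smooth over $\Lambda$. Let $A$ be the ring of polynomial functions on $K^{-1}$, let $x\in K^{-1}\otimes A$ be the universal vector, and let $I$ be generated by the coordinates of $dx$. By (\ref{inQ}) and Lemma 8, we have $\phi_0(x,dx)\in I^2+\p A$. Taking the terms of degree $2$ in $x$ gives (\ref{chi}).

Over $S_0$, identify $K^j$ with $(K^{-1-j})^\vee$ by $\phi_0$ for $j>0$, and by the pairing
\[(x,y)\mapsto\phi_0(x,y)-\chi(dx,y)\]
for $j=0$. This pairing is perfect near $s$, since $d(s)=0$. It agrees with $\phi_0$ when $x$ is a coboundary. Therefore the upper differentials become the transposes of the lower ones up to sign. The middle differential becomes alternating by (\ref{chi}). Q.E.D.

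\head{\S6. The converse.}

\head{Proof of Theorem 3(b).} We use the Koszul complex to make the form on $L$ strictly symmetric. Let $z_0,\dots,z_n$ be the coordinates on $\PP^n_R$, and put $\omega=\OO(-n-1)$. Let $G_j$ be the complex $\OO(-1)g_j\to\OO$ in degrees $-1,0$, with $dg_j=z_j$. The complex $G=\bigotimes G_j$ is exact. It is the sum of line bundles $\OO(-|J|)g_J$ for $J\subset\{0,\dots,n\}$.

Let $\Delta$ be the chain complex of an interval, with vertices $p,q$ and an edge $\ell$ in degree $-1$, so that $d\ell=q-p$. It has the involution $p\leftrightarrow q$, $\ell\mapsto-\ell$. The rules
\[1\otimes1\mapsto0,\quad g_j\otimes1\mapsto p,\quad1\otimes g_j\mapsto q,\quad g_j\otimes g_j\mapsto z_j\ell\]
define an equivariant chain map $G_j\otimes G_j\to\Delta\otimes\OO(-1)[1]$. The product of these is an equivariant chain map
\[\mu:G\otimes G\to\Delta^{\otimes(n+1)}\otimes\omega[n+1].\]

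The involution acts freely on all cells of the cube $\Delta^{\otimes(n+1)}$ except the top one. So there is an equivariant chain map from its $n$-skeleton to $F$ which sends each vertex to one of the two group elements in $F^0$. Follow it by $\phi:F\to H=\Hom(L\otimes L,R[-n])$. The boundary of the top cell goes to a boundary in $F$, and then to zero, because $H^{-n-1}=0$. Thus we get an equivariant chain map $\Delta^{\otimes(n+1)}\to H$. It sends each vertex to $\pm\phi_0$ or $\pm\phi_0\tau$.

Put $T=L\otimes G$. Combining the two maps gives a chain map
\[\Phi:T\otimes T\to\omega[1],\qquad\Phi\tau=(-1)^m\Phi.\]
Let $T_J$ be the summand $L\otimes\OO(-|J|)g_J$. By construction $\Phi(T_J,T_{J'})=0$ unless $J\cup J'=\{0,\dots,n\}$. For complementary $J$ and $J'$ the pairing is given by a vertex, so it is perfect. Thus $\Phi$ is block triangular and is perfect in each degree.

As $T$ is a bounded exact complex of vector bundles,
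\[\xi=T^{-1}/dT^{-2}\cong\ker(T^0\to T^1)\]
is a vector bundle. For $a,a'\in T^{-1}$ put $B(a,a')=\Phi(a,da')$. This is a perfect pairing on $\xi$, and
\[B(a,a')=\Phi(da,a')=(-1)^mB(a',a).\]

The complex $T^{\ge0}$ is a resolution of $\xi$ and contains $L\otimes\OO$ as a subcomplex. The terms of the quotient are sums of sheaves $\OO(-j)$ with $1\le j\le n$, which have no cohomology. Hence $Rf_*\xi\cong L$.

Suppose that $L^n=0$. Then only proper subsets $J$ occur in $T^{-1}$. Since $dT_J$ involves only subsets of $J$, the pairing $B$ vanishes on each $T_J^{-1}\times T_J^{-1}$. For odd $m$ it follows that $B$ is alternating. For even $m$, it is the polar form of the quadratic form $\kappa(\sum a_J)=\sum B(a_J,a_{J'})$, the sum being over unordered pairs $J\ne J'$. If also $L^{n-1}=0$, only proper subsets $J$ occur in $T^{-2}$, so $\kappa$ vanishes on each $dT_J^{-2}$. These lie in the radical of $B$, and so $\kappa$ descends to $\xi$. Q.E.D.

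\head{Proof of Theorem 1(b).} Write $2=\theta_0(y,y)$, where $\theta$ is a form of degree $0$ and sign $+1$ on a complex $C$ in degrees $0,\dots,m$, and $y\in\p C^0$ is a cocycle. Extend scalars to $R=\Lambda[t]$. Add a summand $R$ to $C^0$, extend $d$ and $\theta$ by zero, and replace $y$ by $(y,t)$. We still have $\theta_0(y,y)=2$. On the closed fiber, $y$ now vanishes exactly at $t=0$.

Let $D=\Hom(C,R[1])$, with evaluation $\eta:D\otimes C\to R[1]$. Extend $\eta$ and $\theta$ by zero to $K=D\oplus C$. Then $\phi_0=\eta-\eta\tau$ and $\phi_{i+1}=\theta_i$ define a perfect form of degree $-1$ and sign $-1$. Apply Lemma 6 with
\[h(a)=\eta(a,y)\,y\quad\mbox{for }a\in D^{-1},\]
and $h=0$ in the other degrees. The error terms vanish, since $h_{i+1}h_i$ has its image in degree $0$.

Moreover $\phi_0'd'=\phi_0(h_0+h_1)+\phi_1h_0h_1$, because $\phi_1d=0$. This can be nonzero only on $D^{-1}\otimes D^{-1}$, and its value on $a\otimes a'$ is
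\[(-2+\theta_0(y,y))\,\eta(a,y)\,\eta(a',y)=0.\]
So $\phi'$ is a form on $(K,d')$.

The pairing $\phi_0'$ differs from $\phi_0$ only on $C^0\otimes D^{-1}$, where $\phi_0'(c,a)=-\eta(a,c-\theta_0(c,y)y)$. The map $c\mapsto c-\theta_0(c,y)y$ is an involution, so $\phi'$ is perfect. By Theorem 3(b), the centered duality complex $(K,d')$ comes from a self-dual family. On the closed fiber its middle differential $h$ has rank $0$ at $t=0$ and rank $1$ elsewhere. Now use (\ref{par}). Q.E.D.

\head{Remarks.} 1. Mumford's argument for curves works in characteristic $2$ when $B$ is the polar form of a quadratic form. In higher dimension such a refinement of $B$ does not help. If $2\in\p^{[2]}$, we can take $C=C^0$ above. The counterexample then has an alternating pairing for all $n\equiv3\ (4)$, and a quadratic form for all $n\equiv1\ (4)$ with $n\ge5$.

2. If $2=ab$ in $R$, then $R\stackrel{a}{\to}R$ is a centered duality complex, with $\phi_0=1$ in both orders and $\phi_1=b$. The case $R=(\ZZ/4)[a,b]/(ab-2)$ shows that flatness cannot replace smoothness in Theorem 1(a). For such bases Theorem 3 reduces the question to duality complexes, and we do not give a simpler criterion. The case $R=\ZZ$, $a=2$ shows that $\delta$ is needed in Theorem 4 for every $n$.

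3. The condition in Theorem 1 does depend on $n$. Let $\Gamma$ be the quotient of $\mathbb F_2[c,a_1,a_2,a_3,y_1,y_2,y_3]$ by the squares of the variables, the monomials of degree $6$, and $\sum a_iy_i$. The element $w=c\sum_{i<j}a_iy_ia_jy_j$ is nonzero, as the relations merely identify its three monomials. In $\Lambda=(\ZZ/4\oplus\Gamma_+)/(2-w)$ we have $2\ne0$ and $\p^{[2]}=0$. On the complex $\Lambda^3\to\Lambda e$ with $de_i=a_ie$ there is a form with
\[\theta_2(e,e)=c,\qquad\theta_1(e_i,e)=ca_i,\qquad\theta_0(e_i,e_j)=ca_ia_j\quad(i<j)\]
and all other entries zero. Its value on the cocycle $\sum y_ie_i$ is $w=2$. So over $\Lambda$ the parity theorem holds for curves and fails for threefolds.

\head{\S7. The correction term.}

We prove Theorem 4. We may assume that $S$ is connected. Then $S[1/2]$ is connected, and $\psi$ mod $2$ is constant on it. So it is enough to show, for a family over $W(k)$, that the parities at the two points differ by $\int v\cup\partial v$.

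Let $K$ be the centered complex of \S3, with $d\equiv0$ mod $2$. Then $\phi_1$ is symmetric modulo $2$. Thus $y\mapsto\phi_1(y,y)$ is the square of a linear form on $K^0\otimes k$, and $v$ exists and is unique by Serre duality. By (\ref{par}) we must find the parity of the generic rank of $d:K^{-1}\to K^0$.

Choose bases with $dx_j=2^{a_j}y_j$, where $1\le a_j\le\infty$ and $2^\infty=0$. The matrix $g_{ij}=\phi_0(x_i,y_j)$ is invertible, and (\ref{key}) reads
\[2^{a_j}g_{ij}+2^{a_i}g_{ji}=2^{a_i+a_j}\phi_1(y_i,y_j).\]
So $g_{ij}\equiv0$ mod $2$ when $a_j<a_i$. Hence the diagonal block belonging to each exponent $a$ is invertible modulo $2$. For finite $a$ it is symmetric modulo $2$, with diagonal entries $2^{a-1}\phi_1(y_j,y_j)$. For $2\le a<\infty$ it is therefore alternating modulo $2$ and has even size.

Thus the generic rank has the parity of the number of $j$ with $a_j=1$. This number is the rank of the form $b(x,x')=\int x\cup\partial x'$. Dividing (\ref{key}) by $2$ shows that $b$ is symmetric. Taking $x=x'$ and dividing by $4$ gives
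\[b(x,x)=\phi_1(\partial x,\partial x)=b(v,x)^2.\]
Split $b$ as the orthogonal sum of an alternating space and $r$ lines $ke_i$ with $b(e_i,e_i)=1$. The coefficient of each $e_i$ in $v$ is $1$. So $b(v,v)=r\equiv\rank b$ mod $2$. Q.E.D.

\head{\S8. Bundles of rank two.}

We prove Theorem 5. Let $V$ be $k[[t]]$ or $W(k)$. Let $E$ be an elliptic curve over $V$, and $M$ a line bundle on $E$ with $M^2\cong\OO_E$ and $M_k$ trivial. Form the double cover
\[\pi:Y=\Spec(\OO_E\oplus M)\to E.\]
It is a flat local complete intersection over $V$. We have $\omega_{Y/V}\cong\pi^*M^{-1}\cong\OO_Y$ and $Y_k\cong E_k\times\Spec k[\varepsilon]/(\varepsilon^2)$.

The pull-back of a line bundle of degree $5$ on $E$ embeds $Y_k$ in $\PP^9_k$. The secant lines and the Zariski tangent planes of $Y_k$ fill a set of dimension at most $3$. So a general projection embeds $Y_k$ in $\PP^3_k$, with degree $10$. The four sections lift to $Y$, because the line bundle has no $H^1$ on $Y_k$. They embed $Y$ in $\PP^3_V$.

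Now we use Serre's construction (see [4, \S1]). As $\OO(-4)$ has no $H^1$ or $H^2$,
\[\operatorname{Ext}^1(\mathcal I_Y,\OO(-4))=H^0(Y,\omega_{Y/V}).\]
A section which generates $\omega_{Y/V}$ gives an extension
\[0\to\OO(-4)\to\xi\to\mathcal I_Y\to0\]
with $\xi$ locally free. The construction commutes with restriction to the fibers. The bundle $\mathcal F=\xi(2)$ has $c_1=0$ and $c_2=10-4=6$. A smooth elliptic quintic lies on no quadric, so $H^0(\mathcal F_k)=0$ and $\mathcal F_k$ is stable.

On each fiber $h^0(\xi)=0$, and Serre duality gives
\[h^2(\xi)=h^1(\xi)=h^1(\mathcal I_Y)=h^0(\OO_Y)-1=h^0(M).\]
Thus $\alpha=1$ where $M$ is trivial and $\alpha=0$ where it is not.

For (a), take $E$ over $k[[t]]$ with ordinary generic fiber and supersingular closed fiber. After a finite extension of $k[[t]]$ it has a section $\sigma$ of order $2$, which must reduce to the origin $o$. Take $M=\OO(\sigma-o)$.

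For (b), take $E$ over $W(k)$ with ordinary reduction. The identity component of $E[2]$ is $\mu_2$. Let $\sigma$ be its point $-1$, and make the construction with $M=\OO(\sigma-o)$. The generic fiber has $\alpha=0$. Then make it with $M=\OO_E$, using the same embedding of $Y_k$. In this second case $H^0(\OO_Y)\to H^0(\OO_{Y_k})$ is onto, so we can lift the generator of $\omega_{Y_k}$ used in the first case. The two bundles have the same closed fiber, and the generic fiber of the second has $\alpha=1$. Q.E.D.

\head{References.}

{\small
\noindent[1] M. F. Atiyah and E. Rees, Vector bundles on projective 3-space, Invent. Math. 35 (1976), 131--153.

\noindent[2] D. Eisenbud and F.-O. Schreyer, Relative Beilinson monad and direct image for families of coherent sheaves, Trans. Amer. Math. Soc. 360 (2008); arXiv:math/0506391.

\noindent[3] T. Feng, \'Etale Steenrod operations and the Artin--Tate pairing, Compos. Math. 156 (2020).

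\noindent[4] R. Hartshorne, Stable vector bundles of rank 2 on $\PP^3$, Math. Ann. 238 (1978), 229--280.

\noindent[5] G. R. Kempf, Deformations of semi-Euler characteristics, Amer. J. Math. 114 (1992), 973--978.

\noindent[6] G. Lusztig, J. Milnor and F. P. Peterson, Semi-characteristics and cobordism, Topology 8 (1969), 357--359.

\noindent[7] M. Mendes Lopes, R. Pardini and R. Pignatelli, The parity of theta characteristics is preserved by infinitesimal deformations, arXiv:2604.07876.

\noindent[8] D. Mumford, Theta characteristics of an algebraic curve, Ann. Sci. \'Ecole Norm. Sup. (4) 4 (1971), 181--192.

\noindent[9] M. Pacini and D. Testa, Complex and tropical counts via positive characteristic, arXiv:2004.00955.

\noindent[10] A. Ranicki, The algebraic theory of surgery I, Proc. London Math. Soc. (3) 40 (1980), 87--192.

\noindent[11] C. Sorger, La semi-caract\'eristique d'Euler--Poincar\'e des faisceaux $\omega$-quadratiques sur un sch\'ema de Cohen--Macaulay, Bull. Soc. Math. France 122 (1994), 225--233.

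\noindent[12] N. E. Steenrod, Products of cocycles and extensions of mappings, Ann. of Math. 48 (1947), 290--320.
}

\end{document}
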